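\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Fluctuations of real lines and planes]{Fluctuations of the number of real lines and planes on random hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit law of the number $Z_n$ of real lines on a Kostlan hypersurface of degree $2n-3$ in $\RP^n$. We prove that
\[\frac{\Var Z_n}{(\EE Z_n)^2}\sim\frac{\pi\sqrt{10}}{16}\,n\left(\frac{256}{3125}\right)^{\frac{n-1}{2}},\]
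and that $Z_n$ satisfies a central limit theorem with exponentially small error. If $C_n$ is the number of complex lines, then almost surely $Z_n\sim(2n/3\pi)^{1/4}\sqrt{C_n}$.

Concentration and asymptotic normality hold for real $k$-planes too, uniformly in $k$, once the degree exceeds an absolute constant. For each fixed $k$ we find the exact asymptotic of the variance.

We also extend the logarithmic square root law for lines to orthogonally invariant Gaussian ensembles, including the purely harmonic one.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Lines on a random hypersurface}
Of the $27$ lines on a smooth real cubic surface, $3$, $7$, $15$ or $27$ are real. In higher dimension the range of possibilities is much wider. A generic hypersurface of degree $2n-3$ in projective $n$-space contains a finite number $C_n$ of complex lines, and Zagier \cite{GM} proved that
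\begin{equation}\label{zagier}
C_n\sim\sqrt{27/\pi}\,(2n-3)^{2n-\frac72}.
\end{equation}
For a real hypersurface at least $(2n-3)!!$ of these lines are real, by the signed counts of Finashin and Kharlamov \cite{FK} and of Okonek and Teleman \cite{OT}. For quintic threefolds, Brazelton \cite{Br} has recently shown that every odd value between $15$ and $2875$ occurs.

Let $Z_n$ be the number of real lines on a hypersurface sampled from the Kostlan ensemble (see Section \ref{sec:kostlan}), and let $E_n=\EE Z_n$. Basu, Lerario, Lundberg and Peterson \cite{BLLP} computed $E_3=6\sqrt2-3$ and proved the \emph{square root law}
\begin{equation}\label{sqrt}
\lim_{n\to\infty}\frac{\log E_n}{\log C_n}=\frac12.
\end{equation}
Their bounds locate $E_n$, and through Markov's inequality also $Z_n$, up to an exponential factor. This leaves the following question:
\begin{center}\emph{How many real lines lie on a typical hypersurface,\\ and how does this number fluctuate?}\end{center}

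We answer it in Corollary \ref{cor:lines}. The count is very strongly concentrated:
\begin{equation}\label{introvar}
\frac{\Var Z_n}{E_n^2}\sim\frac{\pi\sqrt{10}}{16}\,n\left(\frac{256}{3125}\right)^{\frac{n-1}{2}}.
\end{equation}
Its fluctuations are Gaussian: if $\Phi$ is the standard normal distribution function, then for some $c>0$ and all large $n$,
\begin{equation}\label{introclt}
\sup_x\left|\mathbb P\left(\frac{Z_n-E_n}{\sqrt{\Var Z_n}}\le x\right)-\Phi(x)\right|\le e^{-cn}.
\end{equation}
The proof evaluates $E_n$ along the way. The square root law therefore takes a sharp form for individual hypersurfaces: however they are coupled for different $n$, almost surely
\begin{equation}\label{introas}
Z_n\sim\sqrt{3/\pi}\,(2n-3)^{n-\frac32}\sim\left(\frac{2n}{3\pi}\right)^{1/4}\sqrt{C_n}.
\end{equation}

\begin{remark}
Ait El Manssour, Belotti and Meroni \cite{ABM} showed that, among invariant Gaussian cubic surfaces, the purely harmonic ones have the most real lines on average. They record a conjecture of Lerario that purely harmonic polynomials beat the exponent $\frac12$ in \eqref{sqrt}. Theorem \ref{thm:inv} shows that they do not.
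\end{remark}

\subsection{Planes on hypersurfaces}
Counting $k$-planes, $k\ge1$, on a hypersurface of degree $d$ in $\RP^n$ is a zero-dimensional problem when
\begin{equation}\label{adm}
(k+1)(n-k)=\binom{d+k}{k}.
\end{equation}
For each $k$ this has infinitely many solutions, for example with $d\equiv-1\pmod{(k+1)!}$. Let $Z$ be the number of real $k$-planes. Our main result, Theorem \ref{thm:main}, gives concentration and a central limit theorem for $Z$ for all solutions of \eqref{adm} with $d\ge d_0$. Here $d_0$ is an absolute constant, and there is no restriction on $k$. For fixed $k$ we obtain
\[\frac{\Var Z}{(\EE Z)^2}\sim\frac18\cdot\frac{(\frac{k+1}2)_d^2}{(\frac12)_d\,(\frac{n+1}2)_d},\qquad (a)_d=a(a+1)\cdots(a+d-1).\]
We do not compute $d_0$, and we do not treat $k\to\infty$ with a fixed degree $d<d_0$.

The closest results on fluctuations concern the real roots of Kostlan--Shub--Smale systems. Wschebor \cite{Ws} and Subag \cite{Su} proved concentration when the dimension grows. Armentano, Aza\"\i s, Dalmao and Le\'on \cite{AADL} proved a central limit theorem in fixed dimension. For random Schubert problems, asymptotics of the average were found in \cite{BL,LM}.

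We start from the Kac--Rice construction of \cite{BLLP}. Unlike the Jacobian of a Kostlan--Shub--Smale system, the Jacobian here has strongly dependent entries. In Section \ref{sec:det} we expose its columns in blocks, using the base times height formula familiar from random determinants (see \cite{NV}), and follow the remaining covariance by the differential equation method \cite{Wo}. In Section \ref{sec:pairs} we show that $Z$ is very close to a quadratic function of the coefficients of the equation. Treating close pairs separately, with an extra vanishing of the Jacobian on the diagonal, follows \cite{Ws,Su}. Domination by the second Wiener chaos is a known mechanism in the geometry of random fields, see for instance \cite{MW}. Section \ref{sec:asy} studies the quadratic function and concludes.

\section{The Kac--Rice setting}
\subsection{Kostlan polynomials}\label{sec:kostlan}
Let $\cP_d(U)$ be the space of forms of degree $d$ on a Euclidean space $U$. We use the Bombieri product, for which the monomials $e_\alpha=\binom d\alpha^{1/2}x^\alpha$ are orthonormal. It is induced by identifying forms with symmetric tensors in $U^{\otimes d}$, so $\|fg\|\le\|f\|\|g\|$. A Kostlan polynomial $f$ is a standard Gaussian vector in $\cP=\cP_d(\R^{n+1})$.

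We assume \eqref{adm} and write
\[r=k+1,\quad m=n-k,\quad N=rm=\dim\cP_d(\R^r),\quad\nu=\tfrac{n+1}2,\quad E=\EE Z.\]
The letters $C,c$ denote positive absolute constants, and $d\ge d_0$ for a sufficiently large absolute constant $d_0$. \emph{Throughout, $O(x)$ denotes a quantity of size at most $r^Cx$.} Bernoulli's inequality applied to $N=\prod_{i\le d}(1+k/i)$ gives
\begin{equation}\label{small}
\log N\ge\log r\cdot\log d.
\end{equation}
Hence any fixed power of $r$ is smaller than any fixed positive power of $N$, once $d_0$ is large. Also $d<N\le r^d$ and $m\ge d/2$, and $N\ge d^2/2$ if $k\ge2$.

For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Hilbert--Schmidt product and norm. If $Q=\langle p,Wp\rangle$ is a quadratic form in a standard Gaussian vector $p$, we have the standard bounds
\begin{align}
\EE e^{t(Q-\EE Q)}&\le e^{Ct^2\|W\|^2}&&\text{if }|t|\|W\|\le c,\label{G1}\\
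\EE Q^i&\le(\EE Q+2i\|W\|_\op)^i&&\text{if }W\ge0,\ i\in\mathbb N.\label{G2}
\end{align}
The first follows by diagonalization and the second by Gaussian integration by parts.

\subsection{The Jacobian}
We use the Kac--Rice formula in the following form (see \cite[Chapter 6]{AW} and \cite[Chapter 13]{BCSS}). Let $\sigma_f$ be a smooth section of a Euclidean vector bundle whose rank equals the dimension of its Riemannian base. Assume that $\sigma_f$ depends linearly on a finite-dimensional centered Gaussian vector $f$, and that each $\sigma_f(x)$ has a density $\gamma_x$. Then almost surely all zeros are nondegenerate, and for measurable $\phi\ge0$,
\begin{equation}\label{KR}
\EE\big[\phi(f)\,\#\{\sigma_f=0\}\big]=\int\EE\big[\phi(f)\,|\det\nabla\sigma_f(x)|\ \big|\ \sigma_f(x)=0\big]\gamma_x(0)\,dx.
\end{equation}

We take $\sigma_f(\ell)=f|_\ell$ on the Grassmannian $Gr$ of $r$-dimensional subspaces of $\R^{n+1}$. Its volume is $|Gr|=\pi^{N/2}\prod_{i=1}^r\Gamma(\frac i2)/\Gamma(\frac{m+i}2)$. In orthonormal coordinates $x_1,\dots,x_r$ on $\ell$ and $y_1,\dots,y_m$ on $\ell^\perp$,
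\[f=f|_\ell+\sqrt d\,\sum_{j=1}^my_jp_j(x)+(\text{terms of degree}\ge2\text{ in }y).\]
Here $f|_\ell\in\cP_d(\ell)$ and $p_1,\dots,p_m\in\cP_{d-1}(\ell)$ are independent standard Gaussian vectors. We write $P^0_\ell$ and $P^1_\ell$ for the orthogonal projections of $\cP$ onto the terms of degree $0$ and $1$ in $y$, and $P_\ell=P_\ell^0+P_\ell^1$.

Let $X_a:\cP_{d-1}(\ell)\to\cP_d(\ell)$ be multiplication by $\sqrt r\,x_a$, and let $J=J_\ell$ be the $N\times N$ matrix with columns $X_ap_j$. Moving $\ell$ in the direction $y_j=tx_a$ shows that $\nabla\sigma_f(\ell)=\sqrt{d/r}\,J$. Thus, as in \cite{BLLP},
\begin{equation}\label{mean}
E=|Gr|\left(\frac d{2\pi r}\right)^{N/2}\EE|\det J|.
\end{equation}

\begin{lemma}\label{lem:X}
Put $S_{ab}=X_aX_b^T-\delta_{ab}I$, $\lambda=\frac{r(d+r)}{d(r+1)}$ and $\theta=\frac{d+k}{dm}$. Then
\[\sum_aS_{aa}=0,\quad\tr S_{ab}=0,\quad\langle S_{ab},S_{a'b'}\rangle=N\lambda\,\mathsf P_{ab,a'b'},\quad\sum_aX_a^TX_a=N\theta I,\]
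where $\mathsf P_{ab,a'b'}=\delta_{aa'}\delta_{bb'}-\frac1r\delta_{ab}\delta_{a'b'}$ is the projection onto traceless $r\times r$ matrices. In particular $\|X_a\|_\op^2\le r$.
\end{lemma}
\begin{proof}
The adjoint of multiplication by $x_a$ is $\partial_a/d$. So $X_aX_b^T=\frac rdx_a\partial_b$, and the first and last identities are Euler's formula. For $\alpha$ uniformly distributed among the $N$ multi-indices and $a\ne b$, we have $\EE\alpha_a=\frac dr$ and $\EE\alpha_a\alpha_b=\frac{d(d-1)}{r(r+1)}$. Therefore all the traces vanish, and
\[\frac{\|S_{ab}\|^2}N=\frac{r^2}{d^2}\EE\,\alpha_b(\alpha_a+1)=\lambda,\qquad\frac{\langle S_{aa},S_{bb}\rangle}N=\frac{r^2}{d^2}\EE\,\alpha_a\alpha_b-1=-\frac\lambda r.\]
The value of $\|S_{aa}\|^2$ follows from $\sum_bS_{bb}=0$. In the remaining cases the two matrices have disjoint supports.
\end{proof}

\section{The random determinant}\label{sec:det}
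\subsection{Exposing the columns}
For $0\le j\le m$ let $q_j=N-rj$. Let $v_j$ be the $rj$-dimensional volume spanned by the columns $X_ap_i$ with $i\le j$, and let $\Pi_j$ be the projection onto their orthogonal complement. Thus $v_0=1$ and $v_m=|\det J|$. We write $\sigma,\tau$ for pairs of indices $ab$, and for $j<m$ we define
\[T_\sigma=\frac{\sqrt N}{q_j}\Pi_jS_\sigma\Pi_j,\qquad u_j=(\tr T_\sigma)_\sigma,\qquad Y_j=(\langle T_\sigma,T_\tau\rangle)_{\sigma,\tau}.\]
Put $\lambda_j=(1/\lambda-j/N)^{-1}$. Since $\lambda\le r/2$, we have $\lambda_j\le r$. Finally set
\[\eps=N^{-1/40},\qquad L=N^{1/200},\qquad j_*=m-\lceil N^{1/10}\rceil,\qquad q_*=q_{j_*}.\]
We call $j$ \emph{good} if $v_j>0$ and $\|u_j\|+\|Y_j-\lambda_j\mathsf P\|\le\eps$. By Lemma \ref{lem:X}, $u_0=0$ and $Y_0=\lambda_0\mathsf P$.

\begin{lemma}\label{lem:flow}
With probability $1-O(Ne^{-L})$, all $j\le j_*$ are good.
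\end{lemma}
\begin{proof}
Condition on $p_1,\dots,p_j$, assume that $j<j_*$ is good, and drop the index $j$. Then $\|T_\sigma\|=O(1)$. Let $G$ be the matrix with the $r$ columns $\Pi X_ap$, where $p=p_{j+1}$. The covariance of its columns $a$ and $b$ is
\begin{equation}\label{Sigma}
\Sigma_{ab}=\delta_{ab}\Pi+\frac q{\sqrt N}T_{ab}.
\end{equation}
If $W=\Pi W\Pi$, the entries of $G^TWG$ are quadratic forms in $p$ with matrices of norm at most $r\|W\|$, and
\begin{equation}\label{EW}
\EE(G^TWG)_{ab}=\delta_{ab}\tr W+\frac q{\sqrt N}\langle W,T_{ab}\rangle,\qquad\EE\tr G^TWG=r\tr W.
\end{equation}
Define
\[\Theta=G^TG/q-I,\qquad M_\sigma=G^TT_\sigma G/q,\qquad W_{\sigma\tau}=T_\sigma T_\tau^T+T_\sigma^TT_\tau.\]
We regard $u$ and the rows $Y_\sigma$ of $Y$ as $r\times r$ matrices. Then $\EE\Theta=u/\sqrt N$. Also $\EE G^TW_{\sigma\tau}G=O(1)$, because $W_{\sigma\tau}$ has trace norm $O(1)$. By \eqref{G1}, outside an event of probability $O(e^{-L})$,
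\begin{equation}\label{event}
\Theta=O(L/\sqrt q),\qquad M_\sigma=Y_\sigma/\sqrt N+O(L/q),\qquad G^TW_{\sigma\tau}G=O(L).
\end{equation}

Assume \eqref{event}. Then $M_\sigma=O(q^{-1/2})$, $v_{j+1}>0$ and $\Pi_{j+1}=\Pi-R$, where $R=G(I+\Theta)^{-1}G^T/q$. By definition,
\begin{align*}
(u_{j+1})_\sigma&=\frac q{q-r}\big(u_\sigma-\tr RT_\sigma\big),\\
(Y_{j+1})_{\sigma\tau}&=\frac{q^2}{(q-r)^2}\big(Y_{\sigma\tau}-\tr RW_{\sigma\tau}+\tr RT_\sigma RT_\tau^T\big).
\end{align*}
Expanding $(I+\Theta)^{-1}$ we find, up to errors $O(L^2q^{-3/2})$,
\begin{gather*}
\tr RT_\sigma\approx\tr M_\sigma-\frac{\langle Y_\sigma,\Theta\rangle}{\sqrt N},\qquad\tr RW_{\sigma\tau}\approx\frac{\tr G^TW_{\sigma\tau}G}q,\\
\tr RT_\sigma RT_\tau^T\approx\langle M_\sigma,M_\tau\rangle\approx\frac{(Y^2)_{\sigma\tau}}N.
\end{gather*}
By \eqref{EW}, the two right-hand sides in the first line have means $\frac rqu_\sigma-\frac1N(Yu)_\sigma$ and $\frac{2r}qY_{\sigma\tau}$. Each differs from its mean by a centered quadratic form with matrix of norm $O(1/q)$. The terms containing $r/q$ cancel against the prefactors, so on \eqref{event}
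\begin{equation}\label{ode}
(u_{j+1},Y_{j+1})=(u_j,Y_j)+\frac1N(Y_ju_j,Y_j^2)+\xi_j+O(L^2q_j^{-3/2}),
\end{equation}
where the entries of $\xi_j$ are centered quadratic forms in $p_{j+1}$ with matrices of norm $O(1/q_j)$.

Let $j_0$ be the first index which is not good or equals $j_*$. The partial sums of the $\xi_j$, stopped at $j_0$, form a martingale. Apply \eqref{G1} with $t=\pm\sqrt{q_*}/r^C$ and the maximal inequality for exponential supermartingales. This shows that all these sums are $O(L/\sqrt{q_*})$, outside an event of probability $O(e^{-L})$.

Assume this, and assume \eqref{event} for all $j<j_0$. Put $\delta_j=\|u_j\|+\|Y_j-\lambda_j\mathsf P\|$. We have $\lambda_{j+1}-\lambda_j=\lambda_j^2/N+O(N^{-2})$, and $\|Y_j\|_\op\le r+1$ for good $j$. Summing \eqref{ode} gives
\[\delta_j\le\frac{3r}N\sum_{i<j}\delta_i+O(L^2/\sqrt{q_*})\qquad(j\le j_0).\]
Since $j\le N/r$, Gronwall's inequality yields $\delta_{j_0}=O(N^{-1/25})<\eps$. So $j_0$ is good, and $j_0=j_*$.
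\end{proof}

\subsection{The average and the biased covariance}
Let $g_q=2^{q/2}\Gamma(\frac{q+1}2)/\sqrt\pi$ be the expected modulus of the determinant of a standard Gaussian $q\times q$ matrix. The fluctuations of $Z$ will be governed by the matrix
\[B=\frac{\EE\big[|\det J|\,(p_mp_m^T-I)\big]}{\EE|\det J|}.\]
For symmetric matrices with $H'\ge0$, we write $H=(1+O(x))H'$ to mean $(1-O(x))H'\le H\le(1+O(x))H'$.

\begin{prop}\label{prop:det}
We have $\EE v_j^2\le e^{O(\log N)}(g_N/g_{q_j})^2$ for all $j\le m$, and
\[\EE|\det J|=(1+O(\eps))\left(\frac{(r+1)d}{r(d-1)}\right)^{\frac{r(r-1)}4}g_N,\qquad B=(1+O(\eps))\,\theta I.\]
\end{prop}
\begin{proof}
We keep the notation of the previous proof, so that $v_{j+1}=\Delta v_j$ with $\Delta=q^{r/2}\det(I+\Theta)^{1/2}$. Whenever $v_j>0$, the AM--GM inequality and \eqref{G2} bound the conditional second moment:
\begin{equation}\label{Delta2}
\EE\Delta^2\le\EE(\tr G^TG/r)^r\le(q+2r^2)^r\le e^{O(1/q)}(g_q/g_{q-r})^2.
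\end{equation}
Multiplying these bounds proves the first assertion.

\emph{One step.} Let $j<j_*$ be good, and take expectations in $p_{j+1}$ only. By Wick's formula, the covariance of $(G^TG)_{ab}$ and $(G^TG)_{a'b'}$ is $\langle\Sigma_{aa'},\Sigma_{bb'}\rangle+\langle\Sigma_{ab'},\Sigma_{ba'}\rangle$. Since $\sum_aT_{aa}=0$, we get $\EE\tr\Theta=0$ and
\[\EE(\tr\Theta)^2=\frac{2r}q+\frac2N\sum_{a,b}Y_{ab,ab},\qquad\EE\tr(\Theta^2)=\frac{r(r+1)}q+\frac{\|u\|^2}N+\frac1N\sum_{a,b}Y_{ab,ba}.\]
The two sums equal $(r^2-1)\lambda_j+O(\eps)$ and $(r-1)\lambda_j+O(\eps)$. For each fixed $i$ we have $\EE\|\Theta\|^i=O(q^{-i/2})$. So the event $\|\Theta\|>1/(2r)$ has probability $O(q^{-20})$, and by \eqref{Delta2} it is negligible below. Outside this event,
\[\det(I+\Theta)^{1/2}=1+\tfrac12\tr\Theta+\tfrac18(\tr\Theta)^2-\tfrac14\tr(\Theta^2)+O(\|\Theta\|^3).\]
As $g_q/g_{q-r}=q^{r/2}\big(1-\frac{r^2}{4q}+O(q^{-2})\big)$, it follows that
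\[\EE\Delta=\big(1+O(\eps/N+q^{-3/2})\big)\kappa_j,\qquad\kappa_j:=\frac{g_{q_j}}{g_{q_{j+1}}}\exp\frac{r(r-1)\lambda_j}{4N}.\]
For a unit vector $e$ in the image of $\Pi$ we have $\EE\|G^Te\|^2=r$. The formula for $R$ then gives $\EE[\Delta\langle e,Re\rangle]=q^{r/2}(r/q+O(q^{-3/2}))$. Hence
\begin{equation}\label{step}
\frac{\EE[\Delta\,\Pi_{j+1}]}{\kappa_j\,q_{j+1}}=\big(1+O(\eps/N+q_j^{-3/2})\big)\frac{\Pi_j}{q_j}.
\end{equation}

\emph{Iteration.} Define $\kappa_j$ by the same formula for all $j<m$, and put $w_j=v_j/(\kappa_0\cdots\kappa_{j-1})$. Then $\EE w_j^2\le e^{O(\log N)}$. By H\"older's inequality, the exceptional event of Lemma \ref{lem:flow} contributes at most $e^{-L/5}$ to the expectations of $w_j$, $w_j\Pi_j$ and $w_m(p_mp_m^T-I)$. We may therefore iterate \eqref{step}. The errors add up to $O(\eps)$, and so
\begin{equation}\label{H}
\EE[w_{j_*}\Pi_{j_*}]/q_*=(1+O(\eps))I/N,\qquad\EE w_{j_*}=1+O(\eps).
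\end{equation}
The second identity is the trace of the first.

\emph{The last block.} Condition on $p_1,\dots,p_{j_*}$ with $j_*$ good. Let $q=q_*$, let $V$ be the image of $\Pi=\Pi_{j_*}$, and let $Fp=(\Pi X_ap)_a\in V^r$. Then $|\det J|=v_{j_*}|\det G_*|$, where $G_*$ is the $q\times q$ matrix made of the blocks $Fp_j$, $j>j_*$. By \eqref{Sigma}, the covariance $\Sigma=FF^T$ of a block satisfies $\|\Sigma-I\|_\op\le\delta$, with $\delta=O(q/\sqrt N)$.

The density of $G_*$ is thus bounded below and above by $1\mp Cq^2\delta$ times the Gaussian density of covariance $(1\mp\delta)I$. Consequently, a nonnegative homogeneous function of $G_*$ of degree at most $q+2$ has the same mean as for a standard Gaussian matrix, up to a factor $1+O(q^2\delta)$. For a standard matrix, biasing by $|\det|$ leaves the entries uncorrelated and gives each column mean square length $q+1$. Therefore, with $z=Fp_m$,
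\[\EE|\det G_*|=(1+O(q^2\delta))g_q,\qquad\EE\big[|\det G_*|(zz^T-\Sigma)\big]=(1+O(q^3\delta))\frac{g_q}qI.\]
Here $q^3\delta=O(N^{-1/10})$. Since $p_m-F^T\Sigma^{-1}z$ is independent of $G_*$,
\begin{align*}
\EE\big[|\det G_*|(p_mp_m^T-I)\big]&=F^T\Sigma^{-1}\,\EE\big[|\det G_*|(zz^T-\Sigma)\big]\,\Sigma^{-1}F\\
&=(1+O(\eps))\frac{g_q}q\sum_aX_a^T\Pi X_a.
\end{align*}
Now average over $p_1,\dots,p_{j_*}$, using \eqref{H}, Lemma \ref{lem:X} and $g_q=(1+O(\eps))\kappa_{j_*}\cdots\kappa_{m-1}$. We obtain $\EE|\det J|=(1+O(\eps))\kappa_0\cdots\kappa_{m-1}$ and $B=(1+O(\eps))\theta I$. Finally,
\[\frac1N\sum_{j<m}\lambda_j=-\log\Big(1-\frac\lambda r\Big)+O(1/N),\qquad1-\frac\lambda r=\frac{r(d-1)}{(r+1)d}.\qedhere\]
\end{proof}

Inserting this in \eqref{mean} and applying Stirling's formula gives the first moment.

\begin{cor}\label{cor:mean}
$\displaystyle E=(1+O(\eps))\,\frac{\prod_{i=2}^r\Gamma(i/2)}{(2\pi)^{k/2}}\left(\frac{2(r+1)d}{r(d-1)m}\right)^{\frac{r(r-1)}4}d^{N/2}$.
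\end{cor}

\section{Pairs of planes}\label{sec:pairs}
\subsection{Principal angles}
Let $\ell,\ell'\in Gr$ be independent, both with the invariant probability law $\mu$. Let $s_1\ge\dots\ge s_r$ be the squared cosines of their principal angles, and let $t_a=1-s_a$. The density of $s$ is proportional to
\begin{equation}\label{dens}
\prod_as_a^{-1/2}t_a^{(m-r-1)/2}\prod_{a<b}(s_a-s_b),
\end{equation}
see \cite[Theorem 3.3.4]{Mu}. Integrating over the box $1\le ms_a-2(r-a)\le2$ shows that the normalizing factor is at most $e^{O(\log N)}$. We put
\[h_i=\sum_{|\alpha|=i}s^\alpha,\qquad\eta_i=\EE h_i,\qquad\beta_i=\frac{(r/2)_i^2}{(1/2)_i\,(\nu)_i}\ge\frac{i!}{(\nu)_i}.\]

\begin{lemma}\label{lem:mom}
\textup{(a)} $\EE s_1^i\le\beta_i\le\eta_i\le\binom{i+k}k\beta_i$.

\textup{(b)} Both $\beta_d$ and $\beta_{2d-4}/\beta_d$ are at most $N^{-20}e^{-cd}$. Moreover $\beta_{2d-4}\ge e^{-Cd}$ if $k=1$, and $\beta_{2d-4}\ge e^{-N^{2/3}}$ if $k\ge2$.

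\textup{(c)} If $k$ is fixed, $d\to\infty$ and $d-2\le i\le d$, then $\eta_i\sim\beta_i$.
\end{lemma}
\begin{proof}
(a) Let $x$ be a uniform unit vector of $\ell$, and let $\pi_{\ell'}$ be the projection onto $\ell'$. Computing $\EE\|\pi_{\ell'}x\|^{2i}$ by averaging first over $\ell'$, or first over $x$, gives
\[\frac{(r/2)_i}{(\nu)_i}=\frac{(1/2)_i}{(r/2)_i}\,\EE\sum_{|\alpha|=i}c_\alpha s^\alpha,\qquad c_\alpha=\binom{2i}i^{-1}\prod_a\binom{2\alpha_a}{\alpha_a}\le1.\]
So the sum has mean $\beta_i$. It lies between $s_1^i$ and $h_i$, and $h_i\le\binom{i+k}ks_1^i$.

(b) For $i\le2d$, the ratio $\beta_{i+1}/\beta_i=\frac{(i+r/2)^2}{(i+1/2)(i+\nu)}$ is at most $\frac{i+2}{i+\nu}\le\frac9{10}$ if $k=1$. It is at most $r^2(2d+1)/\nu\le N^{-1/3}$ if $k\ge2$. This gives the upper bounds. The lower bounds follow from $i!/(\nu)_i\ge\max(2^{-i-\nu},\nu^{-i})$.

(c) If $s_1\ge d^{3/4}/m$ and $s_2\le d^{1/2}/m$, then $h_i\le(1-d^{-1/4})^{-k}s_1^i$. So this event contributes at most $(1+o(1))\beta_i$ to $\eta_i$. The event $s_1<d^{3/4}/m$ contributes $o(\beta_i)$, because $\beta_i\ge(cd/m)^i$. By \eqref{dens}, the event $s_2>d^{1/2}/m$ contributes at most
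\[d^{C_k}e^{-\sqrt d/3}\int_0^1s^{i-1/2}(1-s)^{(m-r-1)/2}\,ds\le d^{C_k'}e^{-\sqrt d/3}\frac{i!}{(\nu)_i}=o(\beta_i),\]
where $C_k,C_k'$ depend only on $k$.
\end{proof}

\subsection{The two-point function}
Almost surely the real $k$-planes of the hypersurface are pairwise disjoint. Indeed, let $1\le e\le k$. The pairs with $\dim\ell\cap\ell'=e$ have codimension $e(m-r+e)$ in $Gr\times Gr$, and each imposes $2N-\binom{d+e-1}d$ linear conditions on $f$. Since
\[\frac1e\binom{d+e-1}d\le\frac1k\binom{d+k-1}d=\frac{mr}{d+k}<m-r,\]
the forms vanishing on such a pair lie in a set of positive codimension.

We can thus apply \eqref{KR} on the set of pairs with $\ell\cap\ell'=0$. In principal bases, the cross-covariance of $f|_\ell$ and $f|_{\ell'}$ is diagonal with entries $s^{\alpha/2}$. This gives $\EE Z(Z-1)=E^2\iint\rho\,d\mu\,d\mu$, where
\begin{equation}\label{rho}
\rho(\ell,\ell')=\prod_{|\alpha|=d}(1-s^\alpha)^{-1/2}\cdot\frac{\EE\big[|\det J_\ell\det J_{\ell'}|\ \big|\ f|_\ell=0,\ f|_{\ell'}=0\big]}{(\EE|\det J|)^2}.
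\end{equation}

Let $\omega_\ell$ be the law of $P^1_\ell f$ biased by $|\det J_\ell|$, and define a symmetric operator on $\cP$ by
\[A_\ell=\int\xi\xi^T\,d\omega_\ell(\xi)-P_\ell.\]
Neither object depends on the choice of coordinates. Since $|\det J|$ is invariant under permutations and sign changes of the $p_j$, the operator $A_\ell$ acts as $-1$ on $f|_\ell$ and as $B$ on each $p_j$. By Proposition \ref{prop:det},
\begin{equation}\label{A}
A_\ell+P_\ell^0=(1+O(\eps))\,\theta P_\ell^1,\qquad-P_\ell\le A_\ell\le P_\ell.
\end{equation}
The rank $M$ of $P_\ell$ is at most $N^2$. On tensors, $P_\ell$ is the sum of $\pi_\ell^{\otimes d}$ and of the $d$ products in which one factor $\pi_\ell$ is replaced by $I-\pi_\ell$. Hence
\begin{equation}\label{PP}
\|P_\ell P_{\ell'}\|_\op\le(d+1)^2s_1^{(d-2)/2}.
\end{equation}
We treat distant and close pairs separately, with threshold $s_0=N^{-10/d}$.

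\begin{lemma}\label{lem:far}
If $s_1\le s_0$, then $\big|\rho-1-\frac12\langle A_\ell,A_{\ell'}\rangle\big|\le CN^{16}s_1^{2d-4}$.
\end{lemma}
\begin{proof}
The vectors $\xi=P_\ell f$ and $\xi'=P_{\ell'}f$ are standard Gaussian of dimension $M$. By \eqref{PP}, their cross-covariance $K$ satisfies $M\|K\|_\op\le N^4s_1^{(d-2)/2}\le\frac18$. Put $\zeta=(\xi,\xi')$, $\mathcal K=\left(\begin{smallmatrix}0&K\\K^T&0\end{smallmatrix}\right)$ and
\[\Lambda_z=\det(I+z\mathcal K)^{-1/2}\exp\Big(\tfrac12\zeta^T\big(I-(I+z\mathcal K)^{-1}\big)\zeta\Big),\qquad\phi(z)=\iint\Lambda_z\,d\omega_\ell\,d\omega_{\ell'}.\]
The function $\Lambda_1$ is the joint density of $(\xi,\xi')$ divided by the product of the marginal densities. Thus $\rho=\phi(1)$.

The measure $\omega_\ell$ is a standard Gaussian measure in dimension $M-N$, biased by a homogeneous function of degree $N$. So under $\omega_\ell\otimes\omega_{\ell'}$ the variable $\|\zeta\|^2$ is chi-squared with $2M$ degrees of freedom. On the complex disk $|z|\|K\|_\op\le1/(4M)$ we have $|\Lambda_z|\le C\exp(\|\zeta\|^2/4M)$. Hence $\phi$ is holomorphic there and bounded by an absolute constant. It is even, because $\omega_\ell$ is symmetric. Furthermore,
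\[\log\Lambda_z=z\langle\xi,K\xi'\rangle+\tfrac{z^2}2\big(\|K\|^2-\|K^T\xi\|^2-\|K\xi'\|^2\big)+\cdots.\]
The second moments of $\xi$ and $\xi'$ are $I+A_\ell$ and $I+A_{\ell'}$. So the coefficient of $z^2$ in $\phi$ is $\frac12\tr(A_\ell KA_{\ell'}K^T)=\frac12\langle A_\ell,A_{\ell'}\rangle$. By Cauchy's estimates, the higher terms at $z=1$ sum to at most $C(M\|K\|_\op)^4$ in modulus.
\end{proof}

\begin{lemma}\label{lem:close}
$\iint_{s_1>s_0}(1+\rho)\,d\mu\,d\mu\le\beta_{2d-4}$.
\end{lemma}
\begin{proof}
We first show that the fraction in \eqref{rho} is at most $e^{O(\log N)}t_r$. Rotating in the principal planes gives a skew matrix $\Omega$ with $\|\Omega\|_\op\le1$, such that $e^{t\Omega}\ell$, $0\le t\le\delta$, is a unit speed geodesic from $\ell$ to $\ell'$ inside $\ell+\ell'$. Here $\delta^2=O(t_r)$. Choose the coordinates so that $y_1,\dots,y_{m-r}$ vanish on $\ell+\ell'$. Complete the initial velocity $b_1$ to an orthonormal basis $b_1,\dots,b_{r^2}$ of the tangent directions inside $\ell+\ell'$. By Hadamard's inequality,
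\[|\det J_\ell|\le v_{m-r}\prod_{i=1}^{r^2}\|J_\ell b_i\|.\]
The factor $v_{m-r}$ is independent of $f|_{\ell+\ell'}$, which determines the other factors and the conditioning.

Under the conditioning, $f$ is centered Gaussian with covariance at most $I$. By \eqref{G2}, each $\|J_\ell b_i\|$ has $L^{2r^2}$ norm at most $N^C$. Moreover $\varphi(t)=(f\circ e^{t\Omega})|_\ell$ vanishes at $0$ and at $\delta$, so
\[\sqrt{d/r}\,J_\ell b_1=\varphi'(0)=-\frac1\delta\int_0^\delta(\delta-t)\varphi''(t)\,dt.\]
The linear map $f\mapsto\varphi''(t)$ has rank at most $N$ and operator norm at most $d^2$. So $\|J_\ell b_1\|$ has $L^{2r^2}$ norm at most $N^C\delta$. By H\"older's inequality and Proposition \ref{prop:det}, the conditional mean of $(\det J_\ell)^2$ is at most $e^{O(\log N)}t_r(\EE|\det J|)^2$. The same holds for $\ell'$, and Cauchy--Schwarz gives the claim.

Next we bound the product in \eqref{rho}. Put $\psi_a=1-s_a^d$, so that $t_a\le\psi_a\le dt_a$. The AM--GM inequality, used twice, gives
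\[1-s^\alpha\ge\sum_a\frac{\alpha_a}d\psi_a\ge\prod_a\psi_a^{\alpha_a/d}.\]
If $\alpha_r\ge1$, the middle sum is also at least
\[\frac{\psi_r}d\ge\frac1d\Big(\frac{\psi_r}{\psi_1}\Big)^{\alpha_1/d}\prod_a\psi_a^{\alpha_a/d}.\]
There are at least $m\ge2r^3$ multi-indices with $\alpha_r\ge1$, and the average of $\alpha_1/d$ over them is at least $1/(2r)$. We use the second bound for the $2r^3$ of them with largest $\alpha_1$, and the first bound for all other $\alpha$. Since $\sum_\alpha\alpha_a/d=m$, we get
\[\prod_\alpha(1-s^\alpha)\ge e^{-O(\log N)}(t_r/t_1)^{r^2}\prod_a\psi_a^m.\]

On the other hand, \eqref{dens} is at most $t_r^{-r}(t_r/t_1)^{r^2/2}\prod_as_a^{-1/2}t_a^{m/2}$. So $\rho$ times the density of $s$ is at most
\[e^{O(\log N)}\,t_r^{1-r}\prod_as_a^{-1/2}(t_a/\psi_a)^{m/2}.\]
The ratio $t_a/\psi_a$ is at most $1$ and decreases with $s_a$. Also $t_r^{1-r}\le\prod_at_a^{1/r-1}$, and $\prod_as_a^{-1/2}t_a^{1/r-1}$ has integral at most $(Cr)^r$. Hence the integral of $\rho$ over $\{s_1>s_0\}$ is at most $e^{O(\log N)}(1-s_0)^{m/3}$. By \eqref{dens}, the same bound holds for the measure of this set.

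If $k=1$, then $1-s_0\le10\log(d+1)/d$ and the bound is at most $e^{-cd\log d}$. If $k\ge2$, then $s_0\ge r^{-10}$ and the bound is at most $e^{-N^{3/4}}$. We conclude by Lemma \ref{lem:mom}(b).
\end{proof}

\subsection{Approximation by a quadratic function}
A bar denotes the average over $\ell$, so that $\bar A=\int A_\ell\,d\mu$. Define
\[Q(f)=\tfrac12\big(\langle f,\bar Af\rangle-\tr\bar A\big).\]
Then $\EE Q=0$ and $\EE Q^2=\frac12\|\bar A\|^2$.

\begin{prop}\label{prop:chaos}
$\displaystyle\EE\Big(\frac ZE-1-Q\Big)^2=\frac{\Var Z}{E^2}-\frac12\|\bar A\|^2\le N^{-3}e^{-cd}\beta_d$.
\end{prop}
\begin{proof}
By \eqref{KR}, the law of $f$ biased by $Z$ is obtained as follows. Choose $\ell$ with law $\mu$, choose $P_\ell f$ with law $\omega_\ell$, and let $(I-P_\ell)f$ be an independent standard Gaussian vector. Hence $\EE[Zff^T]/E=I+\bar A$ and $\EE[ZQ]/E=\frac12\|\bar A\|^2$. This proves the equality.

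Since $\|\bar A\|^2=\iint\langle A_\ell,A_{\ell'}\rangle\,d\mu\,d\mu$, the middle expression equals
\[\frac1E+\iint\Big(\rho-1-\frac12\langle A_\ell,A_{\ell'}\rangle\Big)\,d\mu\,d\mu.\]
We have $|\langle A_\ell,A_{\ell'}\rangle|\le N^2$ by \eqref{A}. We have $1/E\le\beta_{2d-4}$ by Corollary \ref{cor:mean} and Lemma \ref{lem:mom}(b). So Lemmas \ref{lem:far}, \ref{lem:close} and \ref{lem:mom}(a) bound the whole expression by $CN^{16}\beta_{2d-4}$. Now apply Lemma \ref{lem:mom}(b).
\end{proof}

\section{Asymptotics}\label{sec:asy}
It remains to find the size of $\|\bar A\|$ and to show that no single eigenvalue of $\bar A$ carries much of it. We will use the identity $\langle P_\ell^0,P_{\ell'}^0\rangle=h_d$, which gives $\|\bar P^0\|^2=\eta_d$.

\subsection{Planes of fixed dimension}
\begin{lemma}\label{lem:fixed}
If $k$ is fixed and $d\to\infty$, then $\|\bar A\|^2\sim\beta_d/4$, and eventually $\|\bar A\|_\op\le e^{-cd}\|\bar A\|$.
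\end{lemma}
\begin{proof}
The matrix $\pi_\ell+z(I-\pi_\ell)$ acts on $\cP$ as $P^0_\ell+zP^1_\ell+\cdots$. Let $U$ be its product with $\pi_{\ell'}+z'(I-\pi_{\ell'})$. The trace of $U$ on $\cP$ is the coefficient of $w^d$ in $1/\det(I-wU)$. Splitting $\R^{n+1}$ into the principal planes and their complement, we get
\[\det(I-wU)=(1-wzz')^{m-r}\prod_a\Big(1-w\big[s_a+t_a(z+z')+(s_a-w)zz'\big]\Big).\]
We extract the coefficients of $z$ and $zz'$ by Taylor's formula in $s$. Using $\sum_a\partial_{s_a}h_i=(i+k)h_{i-1}$ and Euler's formula, the result is
\begin{align*}
\langle P^1_\ell,P^0_{\ell'}\rangle&=(d+k)h_{d-1}-dh_d,\\
\langle P^1_\ell,P^1_{\ell'}\rangle&=(d+k-1)^2h_{d-2}+\big[m-r-2(d-1)(d+k)\big]h_{d-1}+d^2h_d.
\end{align*}
Put $x=m/(2d)\ge\frac14$. By Lemma \ref{lem:mom}(c), $\eta_{d-i}\sim(1+x)^i\beta_d$ for $i=0,1,2$. Therefore
\[\|\bar P^0\|^2\sim\beta_d,\qquad\langle\bar P^1,\bar P^0\rangle\sim dx\,\beta_d=\tfrac m2\beta_d,\qquad\|\bar P^1\|^2\sim d^2x^2\beta_d=\tfrac{m^2}4\beta_d.\]
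We have $\theta\sim1/m$, and $-H'\le H\le H'$ implies $\|H\|\le\|H'\|$. So \eqref{A} gives $\|\bar A+\bar P^0-\bar P^1/m\|^2=o(\beta_d)$. Hence $\|\bar A\|^2\sim(1-1+\frac14)\beta_d$.

For the operator norm, write $\bar P=T^*T$, where $T:\cP\to L^2(\mu;\cP)$ sends $f$ to $(P_\ell f)_\ell$. The operator $TT^*$ has kernel $P_\ell P_{\ell'}$. The Schur test, \eqref{A}, \eqref{PP} and Lemma \ref{lem:mom}(a) give
\[\|\bar A\|_\op\le\|\bar P\|_\op\le\EE\|P_\ell P_{\ell'}\|_\op\le(d+1)^2\beta_i,\qquad i=\lfloor d/2\rfloor-1.\]
Up to a factor polynomial in $d$, the ratio $\beta_i^2/\beta_d$ is at most
\[\frac{i!^2\,(\nu)_{2i}}{(2i)!\,(\nu)_i^2}=\prod_{j=1}^i\left(1-\frac{i(\nu-1)}{(i+j)(\nu-1+j)}\right)\le\Big(\frac56\Big)^i,\]
because $\nu-1\ge d/4$.
\end{proof}

\subsection{Planes of large dimension}
When $k$ is large, the contributions of $P^0_\ell$ and $P^1_\ell$ can nearly cancel, and we argue differently. Let $\cH_j\subset\cP$ be the space of harmonic forms of degree $j$ multiplied by $|x|^{d-j}$, where $|x|$ is the norm of $\R^{n+1}$. The $\cH_j$, for $j\le d$ with $d-j$ even, are pairwise inequivalent irreducible representations of $O(n+1)$, and $\cP$ is their orthogonal sum. The rotation fields $\Omega_{uv}=x_u\partial_v-x_v\partial_u$ of $\R^{n+1}$ are skew-adjoint and satisfy
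\begin{equation}\label{cas}
-\sum_{u<v}\Omega_{uv}^2=j(j+n-1)\quad\text{on }\cH_j.
\end{equation}

\begin{lemma}\label{lem:large}
There is an absolute constant $k_0$ such that, for $k\ge k_0$,
\[N^{-1/10}\beta_d\le\|\bar A\|^2\le4N\beta_d,\qquad\|\bar A\|_\op\le n^{-1/10}\|\bar A\|.\]
\end{lemma}
\begin{proof}
By \eqref{small} we may assume $rd\le N^{1/100}$. The operators $\bar A$, $\bar P^0$, $\bar P^1$ commute with $O(n+1)$, so they act on $\cH_j$ by scalars $a_j$, $b_j$, $b_j'$.

Let $g$ be a standard Gaussian vector of $\cH_j$. By \eqref{cas},
\[\sum_{u<v}\EE\|(\Omega_{uv}g)|_\ell\|^2=j(j+n-1)\,b_j\dim\cH_j.\]
Take coordinates adapted to $\ell$. Rotations within $\ell^\perp$ contribute nothing. Rotations within $\ell$ contribute between $0$ and $d(d+k-1)b_j\dim\cH_j$, by \eqref{cas} in $r$ variables. The mixed rotations contribute $(d+k)b_j'\dim\cH_j$, by the last identity of Lemma \ref{lem:X}. Since $n=m+k$, we get $|(d+k)b_j'-jmb_j|\le d(d+k)b_j$. Together with \eqref{A} this yields
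\[|a_j+(1-j/d)b_j|\le b_j/d.\]
In particular $|a_j|\le2b_j$, so $\|\bar A\|^2\le4\eta_d\le4N\beta_d$. Also $|a_j|\ge b_j/d$ for $j\le d-2$, so
\[\|\bar A\|^2\ge S/d^2,\qquad S:=\sum_{j\le d-2}b_j^2\dim\cH_j.\]

We show that the missing term $j=d$ is not much larger than $S$. Let $\mathsf m:\cP_{d-2}(\R^{n+1})\to\cP$ be multiplication by $|x|^2$. Its image is $\bigoplus_{j\le d-2}\cH_j$, and $\|\mathsf m\|_\op^2\le n+1$. There are at least $N/r^2$ monomials $e_\alpha$ of degree $d-2$ on $\ell$, and each has $\|P^0_\ell\mathsf me_\alpha\|\ge\|x_1^2e_\alpha\|\ge1/d$. Thus
\[\sum_{j\le d-2}b_j\dim\cH_j\ge\frac{\|P_\ell^0\mathsf m\|^2}{n+1}\ge\frac N{(rd)^2(n+1)}.\]
We also have $\dim\cH_d\ge\frac{(n+1)^2}{d^2}\dim\cP_{d-2}(\R^{n+1})$ and $b_d\dim\cH_d\le\tr P^0_\ell=N$. So Cauchy--Schwarz gives
\[S\ge\frac{N^2}{(rd)^6\dim\cH_d}\ge(rd)^{-6}b_d^2\dim\cH_d.\]
Hence $\eta_d\le2(rd)^6S$, and $\|\bar A\|^2\ge(rd)^{-8}\eta_d\ge N^{-1/10}\beta_d$.

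For $j\ge1$ we have $\dim\cH_j\ge n+1$, so $a_j^2\le\|\bar A\|^2/(n+1)$. If $d$ is even we must also bound $a_0$. The squared Bombieri norm of $|x|^d$ in $2\nu$ variables is $(\nu)_{d/2}/(1/2)_{d/2}$. Thus $b_0=(r/2)_{d/2}/(\nu)_{d/2}$, and
\[\frac{b_0^2}{\beta_d}=\frac{(1/2)_d}{(\frac{r+d}2)_{d/2}^2}\cdot\frac{(\nu+d/2)_{d/2}}{(\nu)_{d/2}}\le2^d\binom{2d+r-2}d^{-1}\cdot2\le2N^{-1/3}.\]
In the last step we used that the binomial coefficient is at least $N$, and also at least $\binom{2d}d\ge2^{3d/2}$. So $a_0^2\le8N^{-1/3}\beta_d\le N^{-1/5}\|\bar A\|^2$. Since $n\le N$, the lemma follows.
\end{proof}

\subsection{The limit law}
\begin{thm}\label{thm:main}
There are absolute constants $d_0,C,c>0$ with the following property. Let $k\ge1$, $d\ge d_0$ and $n$ satisfy \eqref{adm}. Let $Z$ be the number of real $k$-planes on a Kostlan hypersurface of degree $d$ in $\RP^n$, and put
\[N=\binom{d+k}k,\qquad\beta_d=\frac{(\frac{k+1}2)_d^2}{(\frac12)_d\,(\frac{n+1}2)_d}.\]
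Then
\[\frac{\beta_d}N\le\frac{\Var Z}{(\EE Z)^2}\le3N\beta_d\le n^{-10}e^{-cd}\]
and
\begin{equation}\label{BE}
\sup_x\left|\mathbb P\left(\frac{Z-\EE Z}{\sqrt{\Var Z}}\le x\right)-\Phi(x)\right|\le Cn^{-1/10}.
\end{equation}
If $k$ is fixed and $d\to\infty$, then $\Var Z/(\EE Z)^2\sim\beta_d/8$, and the left side of \eqref{BE} is eventually at most $e^{-cd}$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:fixed}, after increasing $d_0$ the inequalities of Lemma \ref{lem:large} also hold for the finitely many $k<k_0$. The statements on the variance now follow from Proposition \ref{prop:chaos} and Lemmas \ref{lem:mom}(b), \ref{lem:fixed} and \ref{lem:large}.

In an eigenbasis of $\bar A$ we have $Q=\frac12\sum_i\alpha_i(\xi_i^2-1)$, where the $\alpha_i$ are the eigenvalues and the $\xi_i$ are independent standard Gaussians. By the Berry--Esseen theorem, the distribution function of $Q/\sqrt{\EE Q^2}$ differs from $\Phi$ by at most
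\[C\sum_i|\alpha_i|^3/\|\bar A\|^3\le C\|\bar A\|_\op/\|\bar A\|.\]
By Proposition \ref{prop:chaos}, the $L^2$ distance $\delta$ between $Q/\sqrt{\EE Q^2}$ and $(Z-E)/\sqrt{\Var Z}$ satisfies $\delta^2\le N^{-2}e^{-cd}$. By Chebyshev's inequality, passing from one variable to the other increases the uniform distance to $\Phi$ by at most $C\delta^{2/3}$. The bounds on $\|\bar A\|_\op$ in Lemmas \ref{lem:fixed} and \ref{lem:large} finish the proof.
\end{proof}

\subsection{The square root law}
\begin{cor}\label{cor:lines}
The number $Z_n$ of real lines on a Kostlan hypersurface of degree $2n-3$ in $\RP^n$ satisfies \eqref{introvar}, \eqref{introclt} and \eqref{introas}.
\end{cor}
\begin{proof}
Here $r=2$, $m=n-1$ and $d=2m-1$. By Stirling's formula,
\[\beta_d\sim\sqrt{\pi d}\;\frac{\Gamma(2m)\Gamma(m/2+1)}{\Gamma(5m/2)}\sim\frac{\pi\sqrt{10}}2\,m\left(\frac{256}{3125}\right)^{m/2}.\]
So Theorem \ref{thm:main} gives \eqref{introvar} and \eqref{introclt}. By Chebyshev's inequality and the Borel--Cantelli lemma, $Z_n/E_n\to1$ almost surely. Corollary \ref{cor:mean} gives $E_n\sim\sqrt{3/\pi}\,d^{d/2}$, and comparison with \eqref{zagier} proves \eqref{introas}.
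\end{proof}

At the logarithmic scale the Kostlan hypothesis can be dropped.

\begin{thm}\label{thm:inv}
For each $n\ge3$ let $f$ be a centered Gaussian form of degree $d=2n-3$, with $O(n+1)$-invariant law and nonzero component in $\cH_d$. Let $E_n'$ be the average number of real lines on $\{f=0\}$. Then
\[(2n-3)!!\le E_n'\le\big(9e(2n-3)\big)^{n-1},\qquad\text{and hence}\quad\lim_{n\to\infty}\frac{\log E_n'}{\log C_n}=\frac12.\]
\end{thm}
\begin{proof}
The covariance of $f$ is scalar on each $\cH_j$. Every form on a proper subspace extends to a harmonic form, so $f|_\ell$ has an invertible covariance $\Sigma$. Thus \eqref{KR} applies, and the zeros of $\sigma_f$ are almost surely nondegenerate. The relative Euler number of the bundle is $\pm(2n-3)!!$ by \cite{FK,OT}, which gives the lower bound.

Let $J'$ be the matrix with the $N=2m$ columns $\Sigma^{-1/2}(x_a\partial_{y_j}f)|_\ell$. Since $|Gr|=(2\pi)^m/m!$, formula \eqref{KR} gives $E_n'=\EE|\det J'|/m!$. The conditioning disappears because, by invariance under signed permutations of the $y_j$, the forms $\partial_{y_j}f|_\ell$ are independent, identically distributed, and independent of $f|_\ell$. By \eqref{cas},
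\[\EE\|J'\|^2\le\sum_{u<v}\EE\|\Sigma^{-1/2}(\Omega_{uv}f)|_\ell\|^2\le d(d+m)\,\EE\|\Sigma^{-1/2}f|_\ell\|^2\le3dmN.\]
The variable $\|J'\|^2$ is a sum of $m$ independent copies of a nonnegative Gaussian quadratic form. Its matrix therefore has operator norm at most $\EE\|J'\|^2/m$. The AM--GM inequality and \eqref{G2} now give
\[\EE|\det J'|\le\EE\big(\|J'\|^2/N\big)^m\le(9dm)^m.\]
Since $m!\ge(m/e)^m$, the upper bound follows. Both bounds have logarithm asymptotic to $n\log n$, while $\log C_n\sim2n\log n$ by \eqref{zagier}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABM} R. Ait El Manssour, M. Belotti and C. Meroni, \emph{Real lines on random cubic surfaces}, Arnold Math. J. 7 (2021); arXiv:1910.07326.
\bibitem{AADL} D. Armentano, J.-M. Aza\"\i s, F. Dalmao and J. R. Le\'on, \emph{Central limit theorem for the number of real roots of Kostlan Shub Smale random polynomial systems}, Amer. J. Math. 143 (2021); arXiv:1801.06331.
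\bibitem{AW} J.-M. Aza\"\i s and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.
\bibitem{BLLP} S. Basu, A. Lerario, E. Lundberg and C. Peterson, \emph{Random fields and the enumerative geometry of lines on real and complex hypersurfaces}, Math. Ann. 374 (2019), 1773--1810.
\bibitem{BCSS} L. Blum, F. Cucker, M. Shub and S. Smale, \emph{Complexity and real computation}, Springer, 1998.
\bibitem{Br} T. Brazelton, \emph{Lines on real quintic threefolds}, arXiv:2612.35222.
\bibitem{BL} P. B\"urgisser and A. Lerario, \emph{Probabilistic Schubert calculus}, J. Reine Angew. Math. 760 (2020), 1--58.
\bibitem{FK} S. Finashin and V. Kharlamov, \emph{Abundance of real lines on real projective hypersurfaces}, Int. Math. Res. Not. (2013); arXiv:1201.2897.
\bibitem{GM} D. Gr\"unberg and P. Moree, \emph{Sequences of enumerative geometry: congruences and asymptotics}, with an appendix by D. Zagier, Experiment. Math. 17 (2008).
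\bibitem{LM} A. Lerario and L. Mathis, \emph{Probabilistic Schubert calculus: asymptotics}, Arnold Math. J. 7 (2021), 169--194.
\bibitem{MW} D. Marinucci and I. Wigman, \emph{On the area of excursion sets of spherical Gaussian eigenfunctions}, J. Math. Phys. 52 (2011).
\bibitem{Mu} R. J. Muirhead, \emph{Aspects of multivariate statistical theory}, Wiley, 1982.
\bibitem{NV} H. H. Nguyen and V. Vu, \emph{Random matrices: law of the determinant}, Ann. Probab. 42 (2014).
\bibitem{OT} C. Okonek and A. Teleman, \emph{Intrinsic signs and lower bounds in real algebraic geometry}, J. Reine Angew. Math. 688 (2014).
\bibitem{Su} E. Subag, \emph{Concentration for the zero set of large random polynomial systems}, arXiv:2303.11924.
\bibitem{Wo} N. C. Wormald, \emph{Differential equations for random processes and random graphs}, Ann. Appl. Probab. 5 (1995).
\bibitem{Ws} M. Wschebor, \emph{On the Kostlan--Shub--Smale model for random polynomial systems. Variance of the number of roots}, J. Complexity 21 (2005).
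\end{thebibliography}
\end{document}
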